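\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathcal E}

\title[Reciprocal moments by interpolation]{Sharp reciprocal moment inequalities by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C10; Secondary 15A42, 26D15, 30C15}
\keywords{Critical points, Schoenberg-type inequalities, positive charges, Lagrange interpolation, Chebyshev's sum inequality}

\begin{document}
\begin{abstract}
We give an elementary proof of Holtz's sharp bounds for the elementary symmetric functions of reciprocal critical points. It covers all positive exponents and all positive charges, together with the equality cases and the optimality of the coefficients. When the charges lie on a ray, the $p$th powers of the equilibrium points are again equilibrium points, for new charges given by an explicit product. Vieta's formulas then evaluate the moments exactly, and the bounds for $p>1$ and $p<1$ both follow from the monotonicity of $(\sinh s)/s$. Neither exterior powers nor the Araki--Lieb--Thirring inequality is needed.
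\end{abstract}
\maketitle

\section{Introduction}

The moments of the zeros of a polynomial control those of its critical points. The model result is Schoenberg's inequality: if the zeros $\zeta_1,\ldots,\zeta_N$ have sum zero, then the critical points $\omega_j$ satisfy
\[
 \sum_{j=1}^{N-1}|\omega_j|^2\le\frac{N-2}{N}\sum_{j=1}^N|\zeta_j|^2 .
\]
It was conjectured in \cite{Schoenberg} and established by Pereira \cite{Pereira} and Malamud \cite{Malamud}. Cheung and Ng \cite{CN} treated the fourth moment, Borcea \cite{Borcea} studied general positive charges, and Zhang \cite{Zhang} recently found the best constants for all positive moments.

For negative moments, let $w_1,\ldots,w_n$ be the critical points of $P(z)=z\prod_{j=1}^n(z-z_j)$, where no $z_j$ vanishes. Tang and Zhang \cite[Conjecture 1.13]{TZ} conjectured that
\begin{equation}\label{eq:TZ}
 \sum_{j=1}^n|w_j|^{-p}\le\frac{(n+1)^p+n-1}{n}\sum_{j=1}^n|z_j|^{-p},
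 \qquad p\ge1,
\end{equation}
and proved this for $p=1$ and for even integers $p$. Holtz \cite[Theorem 3.1]{Holtz} obtained \eqref{eq:TZ} from a theorem covering every elementary symmetric function, every $p>0$, and arbitrary positive charges. That proof applies the inequalities of Weyl and of Araki--Lieb--Thirring to exterior powers of a companion matrix. Its equality analysis uses Araki's log-majorization theorem \cite{Araki}, analytic continuation in an exponent, and a normality criterion for exterior powers.

We prove the same theorem by computing the moments. If the $z_j$ are positive and $p=1$, the theorem is just Vieta's formulas. For any other $p$, Lagrange interpolation supplies charges at the points $z_j^p$ whose equilibrium points are the $w_j^p$, so Vieta's formulas apply again. It remains to compare the new charges with the old ones. Their ratio is monotone in the position when $p>1$, and monotone in each charge when $p<1$. These two facts give the two bounds and show when they are strict. Complex positions are reduced to positive ones by Weyl's product inequality, whose short proof we include. The only matrix theorems we quote are Schur triangularization and Cauchy interlacing.

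The reduction to positive positions is not new. It is \cite[Lemma 4.3]{Holtz}, and that paper traces the case of unit charges to \cite[Theorem 2.1]{CN}. We use Holtz's factorization for it, but settle equality by the triangle inequality. The limiting example that proves optimality is also taken from \cite{Holtz}. Recovering charges from equilibrium points is a familiar device for rank-one perturbations; see, for instance, \cite{GE}. Our contribution is the comparison of the two sets of charges and the resulting proof. The phase-sensitive quadratic bounds and the results on normal powers in \cite{Holtz} are separate statements, which we neither use nor reprove.

\section{Definitions and notation}

Fix nonzero complex numbers $z_1,\ldots,z_n$, not necessarily distinct, and charges $r_1,\ldots,r_n>0$ with sum $\sigma$. Following \cite{Holtz}, we denote by $w_1,\ldots,w_n$ the zeros of
\[
 F_r(z)=\prod_j(z-z_j)+z\sum_jr_j\prod_{\ell\ne j}(z-z_\ell).
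\]
Unit charges give $F_r=P'$. Since $F_r(0)\ne0$, we may set
\[
 b_j=z_j^{-1},\qquad a_j=|b_j|,\qquad \lambda_j=w_j^{-1},\qquad
 \E_{k,p}(w)=e_k(|\lambda|^p).
\]
Here $e_k$ is the $k$th elementary symmetric function, and powers and moduli of vectors are taken entrywise. We number the points so that $a_1\ge\cdots\ge a_n$ and $|\lambda_1|\ge\cdots\ge|\lambda_n|$. For $I\subseteq\{1,\ldots,n\}$, the subscript $I$ means a sum for charges and a product for positions: $r_I=\sum_{j\in I}r_j$ and $b_I=\prod_{j\in I}b_j$.

The $\lambda_j$ are the zeros of $x^nF_r(1/x)/F_r(0)$, which equals
\[
 q(x;b,r)=\prod_j(x-b_j)-\sum_jr_jb_j\prod_{\ell\ne j}(x-b_\ell).
\]
For any positions and charges, Vieta's formulas for this polynomial read
\begin{equation}\label{eq:vieta}
 e_k(\lambda)=\sum_{|I|=k}(1+r_I)b_I.
\end{equation}

Let $\mu_1,\ldots,\mu_n$ be the zeros of
\[
 q(x;a,r)=f(x)\prod_j(x-a_j),\qquad\text{where}\quad
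 f(x)=1-\sum_j\frac{r_ja_j}{x-a_j}.
\]
On the real axis $f'>0$ away from the poles. The function $f$ runs from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $1$ on $(a_1,\infty)$. So a value occurring $m$ times among the $a_j$ contributes $m-1$ zeros of $q$ at that value, whatever the charges are, and one simple zero of $f$ in the interval to its right. This accounts for all $n$ zeros. In decreasing order, they satisfy
\begin{equation}\label{eq:interlace}
 \mu_1>a_1,\qquad \mu_\ell\ge a_\ell\quad(1\le\ell\le n).
\end{equation}

Finally, for fixed $k<n$ and a positive vector $y$, put $E_j(y)=\sum_{|I|=k,\,I\ni j}y_I$. For $i\ne j$,
\begin{equation}\label{eq:order}
 E_i(y)-E_j(y)=(y_i-y_j)\,e_{k-1}\bigl((y_\ell)_{\ell\ne i,j}\bigr),
\end{equation}
and the last factor is positive because $k-1\le n-2$.

\section{Main results}

\subsection{The sharp bounds}

\begin{theorem}[{Holtz \cite[Theorem 3.1]{Holtz}}]\label{thm:main}
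Let $1\le k\le n$. Then
\begin{align}
 \E_{k,p}(w)&\le\sum_{|I|=k}\left(1+\frac{(1+\sigma)^p-1}{\sigma}\,r_I\right)|b_I|^p
   &&(p\ge1),\label{eq:large}\\
 \E_{k,p}(w)&\le\sum_{|I|=k}(1+r_I)^p|b_I|^p
   &&(0<p<1).\label{eq:small}
\end{align}
When $k=n$, both are equalities for all $p>0$. When $k<n$, the following hold.
\begin{enumerate}
\item At $p=1$, \eqref{eq:large} is an equality if and only if the $b_j$ have a common argument.
\item For $p>1$, \eqref{eq:large} is an equality if and only if $b_1=\cdots=b_n$.
\item Equality never occurs in \eqref{eq:small}, yet none of its coefficients can be lowered, even if the others are raised.
\end{enumerate}
\end{theorem}

If all charges equal $\gamma$, the best constant $C$ in $\E_{k,p}(w)\le C\,e_k(|b|^p)$ is therefore $(1+k\gamma)^p$ for $p\le1$ and $1+\frac kn((1+n\gamma)^p-1)$ for $p\ge1$. The case $k=\gamma=1$, $p\ge1$ is \eqref{eq:TZ}.

\subsection{An exact formula for positive positions}

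For $p>0$, define smooth positive functions on $(0,\infty)$ by
\[
 \varphi(t)=\frac{t^p-1}{t-1},\quad\varphi(1)=p,\qquad\qquad
 h(x)=p\prod_{\ell=1}^n\frac{\varphi(\mu_\ell/x)}{\varphi(a_\ell/x)}.
\]

\begin{proposition}\label{prop:charges}
Define positive charges by $\rho_j=r_jh(a_j)$. Then $\mu_1^p,\ldots,\mu_n^p$ are the zeros of $q(x;a^p,\rho)$. In particular, for $1\le k\le n$,
\begin{align}
 e_k(\mu^p)&=\sum_{|I|=k}(1+\rho_I)a_I^p,\label{eq:exact}\\
 \sum_j\rho_j&=(1+\sigma)^p-1.\label{eq:total}
\end{align}
\end{proposition}

For example, $p=2$ gives $\varphi(t)=1+t$ and $\rho_j=2r_jf(-a_j)$. This is the classical root-squaring step of Graeffe, written in terms of charges.

\section{The transformed charges and the sharp bounds}

\subsection{Interpolation}

\begin{proof}[Proof of Proposition~\ref{prop:charges}]
By continuity we may assume that the $a_j$ are distinct. Evaluating $q(x;a,r)=\prod_\ell(x-\mu_\ell)$ at $x=a_j$ and dividing by $(-a_j)^n$ gives
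\[
 r_j\prod_{\ell\ne j}\Bigl(\frac{a_\ell}{a_j}-1\Bigr)
 =\prod_\ell\Bigl(\frac{\mu_\ell}{a_j}-1\Bigr).
\]
Multiply this by the identity $h(a_j)\prod_{\ell\ne j}\varphi(a_\ell/a_j)=\prod_\ell\varphi(\mu_\ell/a_j)$ to get
\[
 \rho_j\prod_{\ell\ne j}\Bigl(\frac{a_\ell^p}{a_j^p}-1\Bigr)
 =\prod_\ell\Bigl(\frac{\mu_\ell^p}{a_j^p}-1\Bigr).
\]
This says that $q(x;a^p,\rho)$ and $\prod_\ell(x-\mu_\ell^p)$ agree at $x=a_j^p$. Two monic polynomials of degree $n$ that agree at $n$ points are equal. Now \eqref{eq:exact} is an instance of \eqref{eq:vieta}. Its case $k=n$ gives \eqref{eq:total}, since $\prod_\ell\mu_\ell=(1+\sigma)\prod_\ell a_\ell$ by \eqref{eq:vieta}.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{lem:monotone}
If $p>1$, then $h(x)$ is strictly decreasing in $x$. If $0<p<1$, then $h(x)$ is strictly decreasing in each charge $r_i$, for fixed $a$ and $x$.
\end{lemma}

\begin{proof}
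Let
\[
 \chi(t)=\frac{t\varphi'(t)}{\varphi(t)}=\frac{pt^p}{t^p-1}-\frac{t}{t-1}.
\]
Then $\chi(0+)=0$, and for $t=e^{2s}\ne1$,
\[
 4t\chi'(t)=\frac1{\sinh^2s}-\frac{p^2}{\sinh^2(ps)}.
\]
This has the sign of $p-1$, because $(\sinh s)/s$ increases strictly with $|s|$. Thus $\chi$ is strictly increasing for $p>1$, and is negative and decreasing for $p<1$.

For $p>1$, the inequalities \eqref{eq:interlace} give
\[
 \frac{xh'(x)}{h(x)}=\sum_\ell\bigl(\chi(a_\ell/x)-\chi(\mu_\ell/x)\bigr)<0.
\]

For $p<1$, write $\partial=\partial/\partial r_i$. Each $\mu_\ell$ is either independent of the charges or a simple zero of $f$. In the second case, implicit differentiation gives $(\mu_\ell-a_i)\,\partial\mu_\ell=a_i/f'(\mu_\ell)>0$. So the zeros that move do so away from $a_i$. As $\chi$ is decreasing,
\[
 \partial\log h(x)=\sum_\ell\chi(\mu_\ell/x)\,\partial\log\mu_\ell
 \le\chi(a_i/x)\sum_\ell\partial\log\mu_\ell
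 =\frac{\chi(a_i/x)}{1+\sigma}<0,
\]
where we again used $\prod_\ell\mu_\ell=(1+\sigma)\prod_\ell a_\ell$.
\end{proof}

\subsection{Passing to the moduli}

The inequality in the next lemma is proved by the classical argument for Weyl's inequalities \cite{Weyl}.

\begin{lemma}\label{lem:moduli}
Let $k<n$ and $p>0$. Then $\E_{k,p}(w)\le e_k(\mu^p)$, with equality if and only if the $b_j$ have a common argument.
\end{lemma}

\begin{proof}
Put $v_j=\sqrt{r_ja_j}$, and let $V$ be a diagonal unitary matrix with $V_{jj}^2=b_j/a_j$. The matrices
\[
 A=\diag(a)+vv^T,\qquad M=VAV=\diag(b)+(Vv)(Vv)^T
\]
have characteristic polynomials $q(x;a,r)$ and $q(x;b,r)$. For each $m\le n$, Schur triangularization gives an $n\times m$ matrix $X$ with orthonormal columns such that $MX=XT$, where $T$ is triangular with diagonal $\lambda_1,\ldots,\lambda_m$. Then $T^*T=(VX)^*A^2(VX)$ is a compression of $A^2$, so its $j$th largest eigenvalue is at most $\mu_j^2$ by Cauchy interlacing. (For both theorems see \cite[Sections 2.3 and 4.3]{HJ}.) Taking determinants yields $|\lambda_1\cdots\lambda_m|\le\mu_1\cdots\mu_m$.

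The numbers $\delta_j=p\log(\mu_j/|\lambda_j|)$ therefore have nonnegative partial sums. Put $y=|\lambda|^p$ and $E_{n+1}=0$. By $e^t-1\ge t$, summation by parts, and \eqref{eq:order},
\begin{align*}
 e_k(\mu^p)-e_k(y)
 &=\sum_{|I|=k}y_I\bigl(e^{\sum_{j\in I}\delta_j}-1\bigr)
 \ge\sum_j\delta_jE_j(y)\\
 &=\sum_{m=1}^n(\delta_1+\cdots+\delta_m)\bigl(E_m(y)-E_{m+1}(y)\bigr)\ge0.
\end{align*}

Equality forces $\sum_{j\in I}\delta_j=0$ whenever $|I|=k$. Since $k<n$, the $\delta_j$ are then equal to one another, and hence zero. In particular $|\lambda_1|=\mu_1>a_1$, so
\[
 1=\sum_j\frac{r_jb_j}{\lambda_1-b_j}
 \le\sum_j\frac{r_ja_j}{|\lambda_1-b_j|}
 \le\sum_j\frac{r_ja_j}{\mu_1-a_j}=1.
\]
Thus $|\lambda_1-b_j|=|\lambda_1|-|b_j|$, and every $b_j$ has the argument of $\lambda_1$. Conversely, $b=e^{i\theta}a$ implies $\lambda=e^{i\theta}\mu$.
\end{proof}

\subsection{Comparing the charges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
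For $k=n$, formula \eqref{eq:vieta} shows that both sides of \eqref{eq:large} and \eqref{eq:small} equal $(1+\sigma)^p\prod_ja_j^p$. Let $k<n$. By Lemma~\ref{lem:moduli}, it is enough to compare $e_k(\mu^p)$ with the right-hand sides.

\smallskip
\noindent\emph{The case $p=1$.} By \eqref{eq:vieta}, the right-hand side of \eqref{eq:large} is $e_k(\mu)$. Lemma~\ref{lem:moduli} is then the inequality together with assertion (1).

\smallskip
\noindent\emph{The case $p>1$.} By \eqref{eq:total}, the constant $((1+\sigma)^p-1)/\sigma$ is the weighted mean $\bar h=\sigma^{-1}\sum_ir_ih(a_i)$. By \eqref{eq:exact}, the right-hand side of \eqref{eq:large} minus $e_k(\mu^p)$ is therefore
\begin{equation}\label{eq:chebyshev}
 \sum_jr_j\bigl(\bar h-h(a_j)\bigr)E_j(a^p)
 =\frac1\sigma\sum_{i<j}r_ir_j\bigl(h(a_j)-h(a_i)\bigr)\bigl(E_i(a^p)-E_j(a^p)\bigr).
\end{equation}
This is the identity behind Chebyshev's sum inequality. By Lemma~\ref{lem:monotone} and \eqref{eq:order}, a term on the right is positive if $a_i>a_j$ and zero if $a_i=a_j$. This proves \eqref{eq:large}. Equality holds exactly when the $b_j$ have a common modulus and, by Lemma~\ref{lem:moduli}, a common argument, which is assertion (2).

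\smallskip
\noindent\emph{The case $p<1$.} Fix $I$ with $|I|=k$, and let the charges $r_i$ with $i\notin I$ decrease to zero. By Lemma~\ref{lem:monotone}, $\rho_I=\sum_{j\in I}r_jh(a_j)$ increases strictly. It stays below the total charge \eqref{eq:total}, which tends to $(1+r_I)^p-1$. Its initial value therefore satisfies
\begin{equation}\label{eq:termwise}
 1+\rho_I<(1+r_I)^p.
\end{equation}
Substituting in \eqref{eq:exact} proves \eqref{eq:small} with strict inequality.

For optimality, keep the charges fixed, put $b_j=1$ for $j\in I$, and let the other $b_j$ tend to zero. Then
\[
 q(x;b,r)\longrightarrow x^{n-k}(x-1)^{k-1}(x-1-r_I),
\]
so $\E_{k,p}(w)\to(1+r_I)^p$. Meanwhile $b_I=1$, and $b_J\to0$ for every other $k$-element set $J$. Hence any valid coefficient of $|b_I|^p$ is at least $(1+r_I)^p$, and (3) follows.
\end{proof}

\begin{remark}[Comparison with the trace argument]
In \cite{Holtz}, the quantity $e_k(\mu^p)$ appears as the trace of $(\bigwedge^kA)^p$. It is estimated by the Araki--Lieb--Thirring inequality for $p>1$, and through the diagonal of $\bigwedge^kA$ for $p<1$. Formula \eqref{eq:exact} evaluates it in both ranges. As a result, \eqref{eq:chebyshev} is the exact deficit in \eqref{eq:large} for positions on a ray, and \eqref{eq:termwise} shows that the bound for $p<1$ holds there term by term.
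\end{remark}

\end{document}
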